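\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newtheorem{Corollary}{Corollary}
\def\ef{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\s{\sigma}
\def\ov{\overline}
\def\CC{\mathcal{C}}
\def\NN{\mathcal{N}}
\def\LL{\mathcal{L}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\adj}{adj}

\title{A converse to the construction of semifields from projective polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bartoli, Bierbrauer, Kyureghyan, Giulietti, Marcugini and Pambianco constructed
presemifields on $L^2$, $L=\ef_{2^m}$, whose two coordinates are homogeneous of degrees
$\s+1$ and $2$ for an automorphism $\s$ of $L$. We classify all presemifields with this
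homogeneity, in every characteristic, when $\s$ has order $n\geq 3$. There is no further
hypothesis for $n\geq 6$; for $n\leq 5$ finitely many fields are left out.
Three families occur. The first is the known one, and the second consists of generalized
Dickson semifields of odd order. The third appears only for $n=3$ and has members
of order $q^6$ for every prime power $q>2$. We determine its isotopy classes,
autotopism groups and nuclei. In characteristic $2$ the classification covers all
$\s$ of order at least $3$ as soon as $m>25$.
\end{abstract}

\section{Introduction}

A finite {\bf presemifield} is a finite abelian group with a biadditive multiplication
without zero divisors. It is a {\bf semifield} if it has a unit. Two multiplications are
{\bf isotopic} if they differ by additive bijections applied to the two factors and to the
product. Every presemifield is isotopic to a semifield, whose center and nuclei we attribute
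to the presemifield. Permuting the three arguments of the associated trilinear form gives
the coarser relation of {\bf Knuth equivalence} \cite{Knuth}.

Let $L=\ef_{2^m}$ and $\s=2^s$. The presemifields $B(2,m,s,l,t)$ of Bartoli et al.\ \cite{BBK}
have the multiplication
$$x\circ y=(\beta(x,y)+l\beta(y,x),\ \det(x,y)),\qquad x,y\in L^2.$$
Here $\beta$ is the $\s$-sesquilinear form belonging to a projective polynomial without roots,
$t$ is the quadruple of its coefficients, and $l$ is not a nonzero $(\s-1)$-th power.
The analogue in odd characteristic is due to Bierbrauer \cite{Bier}.
The first coordinate has eight coefficients, and the construction ties them together in pairs.
We ask what is obtained when all eight are free. Equivalently (Lemma \ref{normal}), we ask for
all presemifields on $L^2$ such that
\begin{equation}\label{hom}
(cx)\circ(cy)=\mathrm{diag}(c^{\s+1},c^2)\,(x\circ y)\qquad\mbox{for all }c\in L.
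\end{equation}
These are biprojective presemifields in the sense of G\"olo\u{g}lu and K\"olsch \cite{GK},
with automorphisms $\s$ and $1$.

In \cite{BBK} the family is characterized only when $\s$ has order $2$, by way of its nuclei
and the classification in \cite{CPT}. For larger order the nuclei are small and that route is closed.
K\"olsch \cite{Ko} later placed the family in a general construction and related it to
Sheekey's twisted cyclic semifields \cite{Sh}. Isotopy has been studied inside
related families \cite{FL,SZ}. These results concern multiplications which are known to be
presemifields, and they do not say which other solutions of (\ref{hom}) exist.
The closest classification we know of is G\"olo\u{g}lu's for biprojective APN functions
with two equal automorphisms \cite{Go}.

\subsection{Notation}

Let $p$ be any prime, $L=\ef_Q$ with $Q=p^m$, and $\s$ an automorphism of $L$ of order $n\geq 3$.
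Its fixed field is $K=\ef_q$, so $Q=q^n$. Let $N:L\to K$ be the norm and $U=(L^*)^{\s-1}$ its kernel.
Put $E=\ef_{q^2}$ and $F=\ef_{Q^2}$, and let $x\mapsto\ov x$ be the conjugation of $F\vert L$.

If $n$ is odd, then $F=LE$. In that case we extend $\s$ to $F$ so that it fixes $E$, and write $N$ and $\Tr$ for
the norm and trace of $F\vert E$. We also fix $\iota\in E^*$ with $\ov\iota=-\iota$ and put
$\im(x)=(x-\ov x)/\iota\in L$.

For columns $x,y\in L^2$ let $\langle x,y\rangle=\det(x,y)$. A $2\times2$ matrix $M$ over $L$ defines
the homogeneous projective polynomial $f_M(x)=\langle x,Mx^\s\rangle$. Its zeros in $\PP^1(L)$ are the lines
invariant under $x\mapsto Mx^\s$.

\subsection{Three families}

\begin{Definition}
A pair $(A,B)$ of $2\times 2$ matrices over $L$ is {\bf legitimate} if
\begin{equation}\label{prod}
x\circ y=(\langle x,By^\s\rangle-\langle y,Ax^\s\rangle,\ \langle x,y\rangle)
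\end{equation}
defines a presemifield. We single out three types of pairs.
\begin{itemize}
\item[\rm I.] $A=\alpha M$ and $B=\beta M$, where $f_M$ has no zero in $\PP^1(L)$, $\alpha,\beta\in L$ and $N(\alpha)\neq N(\beta)$.
\item[\rm II.] $f_A=\alpha\ell_1^{\s+1}$ and $f_B=\beta\ell_2^{\s+1}$, where $\ell_1,\ell_2$ are independent
linear forms and $N(\alpha\beta)$ is a nonsquare in $K$.
\item[\rm III.] $n=3$, and under an $L$-linear identification of $L^2$ with $F$ the maps
$x\mapsto Ax^\s$, $x\mapsto Bx^\s$ become $x\mapsto ax^\s$, $x\mapsto bx^\s$, where
$a\in F^*$, $b=lwa$, $l\in L$, $w\in E\setminus K$ and
\begin{equation}\label{III}
N(l)=1/(w\ov w)\neq1,\qquad N(a)\,w(1-w)\in K.
\end{equation}
\end{itemize}
\end{Definition}

Type I with $\beta\neq0$ is the construction of \cite{BBK,Bier}; the case $\beta=0$ is opposite to the
case $\alpha=0$. Type II requires $q$ odd and gives generalized Dickson semifields \cite{Knuth}.

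\begin{Theorem}\label{main}
Pairs of types {\rm I, II, III} are legitimate. Conversely, assume one of the following:
$$n\geq6;\qquad q=2;\qquad q\geq4(n-1)^2;\qquad n=5\mbox{ and $\s$ or $\s^{-1}$ is }x\mapsto x^q.$$
Then every legitimate pair has type {\rm I, II} or {\rm III}, and every presemifield on $L^2$
satisfying {\rm(\ref{hom})} is isotopic to the presemifield {\rm(\ref{prod})} of such a pair.
\end{Theorem}

Since norms are surjective, (\ref{III}) can be solved for every $w\in E\setminus K$ with $w\ov w\neq1$.
Such $w$ exist exactly when $q>2$. We denote the resulting presemifield of order $q^6$ by $D_q(w)$.

\begin{Theorem}\label{census}
Fix $\s$ of order $3$. Up to isotopy $D_q(w)$ does not depend on $a$ and $l$.
\begin{enumerate}
\item $D_q(w)$ and $D_q(w')$ are isotopic if and only if $w,w'$ are conjugate under $\mathrm{Aut}(E)$.
\item The autotopism group has order $3j(q^3-1)(q^2-1)$, where $j$ is the order of the stabilizer of $w$ in $\mathrm{Aut}(E)$.
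\item The center and the left and right nuclei have order $q$. The middle nucleus has order $q^2$.
\item $D_q(w)$ is not Knuth equivalent to a commutative semifield, to a generalized twisted field,
to a presemifield of type {\rm I} for $\s$, or to any $B(2,m,s,l,t)$.
\end{enumerate}
\end{Theorem}

In characteristic $2$, Theorem \ref{main} reads as follows.

\begin{Corollary}
Let $L=\ef_{2^m}$ with $m>25$, and $\s=2^s$ with $0<s<m$, $2s\neq m$. A presemifield satisfying {\rm(\ref{hom})}
is isotopic to some $B(2,m,s,l,t)$, to the opposite of some $B(2,m,s,0,t)$, or, when
$3s\in\{m,2m\}$, to some $D_q(w)$ with $q=2^{m/3}$.
\end{Corollary}

The smallest examples of type III in characteristic $2$ have order $2^{12}$.
They form two isotopy classes, each with $2835$ autotopisms.

\subsection{The structure of the paper}

Section \ref{secprop} gives two criteria for legitimacy. The first leads to a character sum, which
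settles $n\geq6$ in Section \ref{secsum}. Weil's bound is too weak when $\s$ is close to $\sqrt Q$,
and there we work with a square root of the Frobenius map of a surface.
The second criterion leads to a double cover of projective space. In Section \ref{secsplit} we show
that this cover splits and deduce a normal form for $(A,B)$.
Section \ref{secsmall} treats $n=3,4,5$ and completes the proof of Theorem \ref{main}.
Theorem \ref{census} is proved in Section \ref{secD}.

\section{The presemifield property}\label{secprop}

\begin{Lemma}\label{normal}
A presemifield on $L^2$ satisfying {\rm(\ref{hom})} is isotopic to one of the form {\rm(\ref{prod})}.
\end{Lemma}
\begin{proof}
Let $\s=p^s$ with $0<s<m$. Each coordinate of the product is uniquely a linear combination of monomials
$x_a^{p^i}y_b^{p^j}$ with $0\leq i,j<m$. By (\ref{hom}), $p^i+p^j$ is congruent modulo $p^m-1$ to $p^s+1$ in the first
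coordinate and to $2$ in the second. As $m\geq3$, comparing $p$-adic digits gives $\{i,j\}=\{0,s\}$ and $i=j=0$, respectively.
So the second coordinate is an $L$-bilinear form. It is nondegenerate, since $y\mapsto x\circ y$ is onto for $x\neq0$.
An $L$-linear substitution in $y$ turns it into $\langle x,y\rangle$, and the product then has the form (\ref{prod}).
\end{proof}

Let $\NN(M)=MM^\s\cdots M^{\s^{n-1}}$ be the matrix of the $n$-th power of $x\mapsto Mx^\s$.
Its characteristic polynomial lies over $K$, because $\s$ permutes the factors cyclically.
The link between this matrix and the zeros of $f_M$ is known, see \cite{MS}.

\begin{Lemma}\label{crit}
The following are equivalent:
\begin{itemize}
\item[\rm(a)] $(A,B)$ is legitimate.
\item[\rm(b)] $N(f_A(x))\neq N(f_B(x))$ for all $0\neq x\in L^2$.
\item[\rm(c)] $\NN(eA-e^\s B)$ has no eigenvalue in $K$, for all $e\in L^*$.
\end{itemize}
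\end{Lemma}
\begin{proof}
For $x,y\neq0$ the second coordinate of (\ref{prod}) vanishes exactly when $y=ex$ with $e\in L^*$.
The first is then $e^\s f_B(x)-ef_A(x)$. Hilbert's Theorem 90 shows that (a) and (b) are equivalent.

It remains to see that $f_M$ has a zero if and only if $\NN(M)$ has an eigenvalue in $K$.
Both hold if $M$ is singular, so let $M$ be invertible. If $Mx^\s=cx$, then $\NN(M)x=N(c)x$.
Conversely, an eigenspace of $\NN(M)$ for an eigenvalue in $K$ is invariant under $x\mapsto Mx^\s$.
If it is not a line, then $\NN(M)=N(c)I$ for some $c\in L^*$, and $x\mapsto c^{-1}Mx^\s$ has a nonzero
fixed vector by Galois descent.
\end{proof}

By (b), pairs of types I and II are legitimate, and a legitimate pair of linearly dependent matrices has type I.
We call a legitimate pair {\bf independent} if $A,B$ are linearly independent over $L$.

Two remarks will be useful. First, if $M\neq0$, then $f_M$ has at most $q+1$ zeros in $\PP^1(L)$ (see \cite{Bl}).
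Indeed, if it has three zeros, then $M$ is scalar in a suitable basis. Second,
\begin{equation}\label{flip}
f_M(x)^{\s^{-1}}=-\langle x,\adj(M^{\s^{-1}})x^{\s^{-1}}\rangle.
\end{equation}
By (b), an independent pair for $\s$ therefore yields one for $\s^{-1}$, with the same ranks and
the same function $N(f_A/f_B)$.

\section{Character sums}\label{secsum}

Let $(A,B)$ be an independent pair. Write $\s=q^{\pm k}$ with $0<k<n/2$ and $\gcd(k,n)=1$, and put $r=n-2k$.
By (\ref{flip}) we may choose the sign as we like.
Let $Z$ be the set of zeros of $f_Af_B$ in $\PP^1(L)$, so $|Z|\leq2q+2$. For a character $\chi$ of $K^*$ put
$$S(\chi)=\sum_{x\in\PP^1(L)\setminus Z}\chi(N(f_A(x)/f_B(x))).$$
Lemma \ref{crit}(b) gives $\sum_\chi S(\chi)=0$. For $q=2$ this says $Q+1=|Z|\leq6$, which is false.
So there are no independent pairs for $q=2$. From now on $q\geq3$, and
\begin{equation}\label{basic}
Q+1-|Z|\leq(q-2)\max_{\chi\neq1}|S(\chi)|.
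\end{equation}

We use Weil's bound in the following form. Let $h_1,h_2$ be binary forms over $L$ of equal degree,
such that $h_1h_2$ has $j$ distinct zeros over $\ov L$ and $h_1/h_2$ has a simple zero or pole.
Then the sum of a nontrivial multiplicative character of $h_1/h_2$, over the points of $\PP^1(L)$ with $h_1h_2\neq0$,
has absolute value at most $(j-2)\sqrt Q$. Note also that $2(q-2)\leq0.55\,q^{3/2}$ for all $q$.

\begin{Proposition}\label{weil}
If $A$ and $B$ are both singular, then the pair has type {\rm II}.
Otherwise $r\leq2$, and if $n=4$ both matrices are invertible.
\end{Proposition}
\begin{proof}
Let both have rank one. Then $f_A=\ell_1\ell_2^\s$ and $f_B=\ell_3\ell_4^\s$ with linear forms $\ell_i$, and
$N(f_A/f_B)=N(\ell_1\ell_2/(\ell_3\ell_4))$. By Lemma \ref{crit}(b), $\ell_1\ell_2$ and $\ell_3\ell_4$ are coprime.
If one of them has two distinct zeros, then (\ref{basic}) gives $Q-3\leq2(q-2)\sqrt Q\leq0.55\,Q$, which is false.
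So $f_A=\alpha\ell_1^{\s+1}$ and $f_B=\beta\ell_3^{\s+1}$. As $N(\alpha/\beta)N(\ell_1/\ell_3)^2$ omits the value $1$,
the pair has type II.

Now let $A$, say, be invertible, and take $\s=q^k$. The form $f_A$ has $q^k+1$ simple zeros over $\ov L$.
The form $f_B$ has the same degree and is not proportional to $f_A$, so $f_A/f_B$ has a simple zero.
Hence $|S(\chi)|\leq2q^k\sqrt Q$. If $r\geq3$, then (\ref{basic}) gives $Q-2q-1\leq0.55\,Q$, which is false.
If $n=4$ and $B$ is singular, then $k=1$ and $j\leq q+3$. Now (\ref{basic}) gives
$q^4-q-2\leq(q-2)(q+1)q^2$, which is also false.
\end{proof}

For $r\leq2$ we use an endomorphism of the kind that defines the Suzuki and Ree groups,
compare \cite[\S11]{DL}. We need three results on $\ell$-adic cohomology.
\begin{itemize}
\item Let $\phi$ be an endomorphism of a proper variety with zero differential, $\mathcal F$ a constructible sheaf and
$\phi^*\mathcal F\to\mathcal F$ a morphism. The alternating trace on cohomology is the sum of the traces on the
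stalks at the fixed points. This is the Lefschetz--Verdier formula for a correspondence which is contracting near its
fixed points \cite[\S\S1.2, 2.1]{Va}.
\item For a variety over $\ef_Q$, the eigenvalues of Frobenius on $H^i_c$ have absolute value at most $Q^{i/2}$ \cite[3.3.4]{De}.
\item An automorphism of finite order prime to $p$ without fixed points has alternating trace zero on $H_c^*$
\cite[Theorem 3.2]{DL}.
\end{itemize}

\begin{Proposition}\label{surface}
If $A$ or $B$ is invertible and $\chi\neq1$, then
$$|S(\chi)|\leq(4q^r+6)Q^{1/2}+2Q^{3/4}.$$
\end{Proposition}
\begin{proof}
We may assume that $A$ is invertible and $\s=q^{k+r}$. Put $R=q^r$. On $\PP^1\times\PP^1$ over $\ov L$ consider
$$f_0=\langle x,Ay\rangle,\quad g_0=\langle x,By\rangle,\quad
f_1=\langle y,A^\s x^R\rangle,\quad g_1=\langle y,B^\s x^R\rangle,$$
where powers are taken coordinatewise. Let $W$ be the smooth affine surface $f_0g_0f_1g_1\neq0$, and put
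$u=f_0/g_0$, $v=f_1/g_1$. The endomorphism $\phi(x,y)=(y^{q^k},x^\s)$ has zero differential, and $\phi^2$ is the
Frobenius map over $L$. We have $f_0\circ\phi=f_1^{q^k}$ and $f_1\circ\phi=f_0^\s$, and likewise for $g_0,g_1$.
So $\phi^{-1}(W)=W$. The fixed points in $W$ are the $(x,x^\s)$ with $x\in\PP^1(L)\setminus Z$.
At these points $u=f_A(x)/f_B(x)$ and $v=u^\s$.

Let $\tilde W$ be the \'etale $K^*$-cover $\zeta^{q-1}=uv$ of $W$. Then
$$\zeta\mapsto\big(\zeta u^{(R-1)/(q-1)}\big)^{q^k}$$
lifts $\phi$ and commutes with $K^*$. The square of this lift is $\zeta\mapsto\zeta^Q$.
Above a fixed point the lift multiplies $\zeta$ by
$$u^{((1+\s)(q^k-1)+q^k(R-1))/(q-1)}=u^{(Q-1)/(q-1)}=N(u).$$
Let $\LL$ be the rank one sheaf on $W$ on which $K^*$ acts through $\chi$, and let $h^i=\dim H^i_c(W,\LL)$.
Apply the trace formula to the extension of $\LL$ by zero. It shows that $S(\chi)$ is the alternating trace of $\phi$ on $H^*_c(W,\LL)$.
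The squares of the eigenvalues are Frobenius eigenvalues of $\tilde W$. Hence $|S(\chi)|\leq\sum h^iQ^{i/4}$.

As $W$ is smooth and affine, $h^0=h^1=0$. Let $\pi$ be the projection to $x$. Its general fiber is a projective line with at most
four points removed. The sheaf $\LL$ is nontrivial on this fiber, since $uv$ has a simple zero along the irreducible curve $f_0=0$.
So $R^2\pi_!\LL$ has finite support and $R^1\pi_!\LL$ has generic rank at most $2$.
The Leray spectral sequence gives $h^4=0$ and $h^3\leq2$.

By the third result quoted above, $H_c^*(\tilde W)$ is virtually a multiple of the regular representation of $K^*$.
So $h^2-h^3$ equals the Euler characteristic $\eu(W)$.
If $B$ is invertible, then we have removed four smooth rational curves. The sets $f_0=g_0=0$ and $f_1=g_1=0$ have at
most two points each. Each of the other four pairs of curves meets in at most $R+1$ points. Thus
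$$\eu(W)\leq4-8+4+4(R+1)=4R+4.$$
If $B$ is singular, then $g_0g_1=0$ consists of one or two lines from each ruling. Its complement has Euler characteristic at most $1$.
Each of the curves $f_0=0$, $f_1=0$ meets these lines in at most four points. Thus $\eu(W)\leq1+2+2+(R+1)\leq4R+4$.
In both cases $h^2\leq4R+6$.
\end{proof}

\begin{Corollary}\label{large}
For $n\geq6$ every independent pair has type {\rm II}.
\end{Corollary}
\begin{proof}
Otherwise $A$ or $B$ is invertible and $r\leq2$, by Proposition \ref{weil}. As $\gcd(k,n)=1$, either $r=1$ and $n\geq7$,
or $r=2$ and $n\geq8$. In both cases $(q-2)(4q^r+6)Q^{-1/2}\leq0.58$: check $q=3,4,5$ directly, and
bound the left side by $4/q$ for $q\geq7$. Also $2(q-2)Q^{-1/4}\leq2(q-2)q^{-7/4}\leq0.37$.
So (\ref{basic}) and Proposition \ref{surface} give $Q-2q-1\leq0.95\,Q$, which is false.
\end{proof}

\section{A double cover}\label{secsplit}

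The next lemma belongs with the results on polynomials that take only square values, see Gow \cite{Gow}.
Passing through lines gives a quadratic bound on $q$, in every characteristic.

\begin{Lemma}\label{split}
Let $T_1,T_2\in K[X_1,\dots,X_n]$ be forms of degrees $n$ and $2n$, and let $q\geq4(n-1)^2$.
Suppose that $G=Y^2-T_1Y+T_2$ has no root in $K$ at any nonzero point of $K^n$.
Then $G=(Y-\lambda)(Y-\lambda')$ with distinct forms $\lambda,\lambda'$ over $E$ which are conjugate over $K$.
\end{Lemma}
\begin{proof}
Above a line of $\PP^{n-1}$, the equation $G=0$ defines a double cover of arithmetic genus $n-1$.
For a line over $K$ this curve has no rational point. As $q+1>2(n-1)\sqrt q$, the Hasse--Weil bound for its normalization shows that it is not
geometrically integral. So the restriction of $G$ to the line factors over $E$.
Every point of $\PP^{n-1}(E)$ lies on a line over $K$. Hence $K'=E$ has the property
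\begin{center}
$(*)$\quad at every point of $K'^n$, the roots of $G$ lie in $K'$.
\end{center}

We claim that $(*)$ passes from $K'=\ef_{q'}\supseteq E$ to its quadratic extension $K''$. A point over $K''$ lies on a line over $K'$.
If $T_1^2-4T_2$ vanishes identically on this line, then $G$ has a double root at the point, and this root lies in $K''$.
Otherwise the curve above the line has at least $2(q'+1-2n)$ smooth points over $K'$.
This exceeds $q'+1+2(n-1)\sqrt{q'}$. So the curve is not geometrically integral, and the restriction of $G$ factors over $K''$.
The claim follows.

Thus $(*)$ holds for arbitrarily large $q'$. The polynomial $T_1^2-4T_2$ is nonzero by hypothesis, so $G$ has $(2-o(1))q'^n$ affine zeros over these fields.
By the Lang--Weil estimate $G$ factors over $\ov K$. Its two roots are forms of degree $n$. They are not defined over $K$, so
Frobenius interchanges them.
\end{proof}

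\begin{Proposition}\label{shape}
Let $n\in\{3,4,5\}$ and $q\geq4(n-1)^2$. Let $(A,B)$ be an independent pair which is not of type {\rm II}.
\begin{itemize}
\item If $n$ is odd, then $L^2$ can be identified with $F$ so that the two semilinear maps become $x\mapsto ax^\s$ and $x\mapsto bx^\s$.
\item If $n=4$, then in a suitable basis both matrices are antidiagonal and invertible.
\end{itemize}
\end{Proposition}
\begin{proof}
Extend $\s$ from $L$ to a generator $\tau$ of $\mathrm{Gal}(F\vert K)$, and let $\tau$ act on the coefficients of polynomials in
$F[X_1,\dots,X_n]$. Choose a basis $\omega_1,\dots,\omega_n$ of $L\vert K$. The linear forms $e_i=\sum_j\omega_j^{\s^i}X_j$ are independent.
With indices modulo $n$, put
$$M_i=e_iA^{\s^i}-e_{i+1}B^{\s^i},\qquad d_i=\det M_i,\qquad \NN_i=M_iM_{i+1}\cdots M_{i+n-1}.$$
The $\NN_i$ have a common characteristic polynomial, defined over $K$. By Lemmas \ref{crit}(c) and \ref{split} its roots
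are forms $\lambda,\lambda'$ interchanged by $\tau$. Moreover $\lambda-\lambda'$ has no nontrivial zero in $K^n$.
By Proposition \ref{weil}, $A$ or $B$ is invertible, and both are if $n=4$.
The $d_i$ are therefore pairwise coprime: a common factor would be a shared variable, and this would force $\det A=\det B=0$.

Let $x_i,x_i'$ be eigenvectors of $\NN_i$ for $\lambda,\lambda'$, each having coprime homogeneous entries.
They are unique up to factors in $F^*$. We write $\sim$ for equality up to such a factor. Then
\begin{equation}\label{conj}
\tau(x_i)\sim x'_{i+1},\qquad\tau(x_i')\sim x_{i+1}.
\end{equation}
We show that these vectors are constant.

From $\NN_iM_i=M_i\NN_{i+1}$ we get $M_ix_{i+1}=\mu_ix_i$ and $M_ix'_{i+1}=\mu'_ix'_i$ with forms $\mu_i,\mu_i'$.
Multiplying by $\adj M_i$ shows that $\mu_i$ and $\mu_i'$ divide $d_i$.
Since $\prod\mu_i\mu_i'=\lambda\lambda'=\prod d_i$, coprimality gives $\mu_i\mu_i'\sim d_i$.
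Put $\Delta_i=\langle x_i,x_i'\rangle$. Then $d_i\Delta_{i+1}=\mu_i\mu_i'\Delta_i$, so $\Delta_i\sim\Delta_0$ for all $i$.
By (\ref{conj}), $\Delta_0$ is proportional to a form over $K$.

The matrix $\NN_0-\lambda'$ has image spanned by $x_0$ and kernel spanned by $x_0'$. By Gauss's lemma,
\begin{equation}\label{rankone}
(\NN_0-\lambda')y=h\,\langle y,x_0'\rangle\,x_0\quad\mbox{for all }y
\end{equation}
with a form $h$. Taking $y=x_0$ gives $\lambda-\lambda'=h\Delta_0$. So $\Delta_0$ has no nontrivial zero in $K^n$,
and Chevalley's theorem shows that its degree is $0$ or $n$.
If $n$ is odd, then (\ref{conj}) shows that all $x_i,x_i'$ have the same degree. Then $\deg\Delta_0$ is even, hence zero.

Suppose $n=4=\deg\Delta_0$. Then $h$ is constant and $\deg x_i+\deg x_{i+1}=4$.
As $0\leq\deg\mu_i\leq2$, all $x_i,x_i'$ have degree $2$ and all $\mu_i$ have degree $1$.
On the subspace $e_0=e_1=0$ we have $M_0=0$, hence $\NN_0=0$ and $\lambda'=0$.
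By (\ref{rankone}), one of $x_0,x_0'$ vanishes there, say $x_0$.
The forms $d_2,d_3$ do not vanish identically on this subspace, so neither do $\mu_2,\mu_3$.
From $M_3x_0=\mu_3x_3$ and $M_2x_3=\mu_2x_2$ we see that $x_2$ vanishes on it too.
Also $x_2\sim\tau^2(x_0)$ vanishes on $e_2=e_3=0$. So $x_2$ is bilinear in $(e_0,e_1)$ and $(e_2,e_3)$.
As $A,B$ are invertible, $\mu_1\sim e_2-ce_1$ with $c\neq0$. Thus $(A^\s-cB^\s)x_2=0$ whenever $e_2=ce_1\neq0$.
By bilinearity this holds identically. Since $A^\s\neq cB^\s$, the entries of $x_2$ are proportional.
This contradicts their coprimality.

So $x_0,x_0'$ form a basis of $F^2$. The equations $M_0x_1=\mu_0x_0$ and $M_0x_1'=\mu_0'x_0'$, together with (\ref{conj}), show that
$y\mapsto A\tau(y)$ and $y\mapsto B\tau(y)$ map each of the lines $Fx_0$, $Fx_0'$ into the other.
Note that $\tau^n$ is the conjugation of $F\vert L$. For $n=4$ both lines are defined over $L$, and they give the required basis.
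For odd $n$ we have $x_0'\sim\ov{x_0}$, and we identify $\xi\in F$ with $\xi x_0+\ov\xi\,\ov{x_0}\in L^2$.
Both maps become multiples of $\xi\mapsto\tau(\ov\xi)=\xi^\s$.
\end{proof}

\section{The cases $n=3,4,5$}\label{secsmall}

For odd $n$, the $n$-th power of $x\mapsto cx^\s$ on $F$ is multiplication by $N(c)$, with eigenvalues $N(c)$ and $\ov{N(c)}$.
By Lemma \ref{crit}(c), the maps $x\mapsto ax^\s$, $x\mapsto bx^\s$ form a legitimate pair if and only if
\begin{equation}\label{odd}
N(a-ub)\notin K\quad\mbox{for all }u\in U.
\end{equation}

\begin{Proposition}\label{fourfive}
If $n\in\{4,5\}$ and $q\geq4(n-1)^2$, then every independent pair has type {\rm II}.
\end{Proposition}
\begin{proof}
Suppose not, and apply Proposition \ref{shape}. Let $n=5$. Condition (\ref{odd}) does not depend on the generator $\s$ of $\mathrm{Gal}(L\vert K)$.
So there is an independent pair of invertible matrices with $k=1$ and $r=3$. This contradicts Proposition \ref{weil}.

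Let $n=4$. At the point $(\xi,1)$ we have $f_A/f_B=\gamma(z+\alpha)/(z+\beta)$, where $z=\xi^{\s+1}$,
$\alpha,\beta,\gamma\in L^*$ and $\alpha\neq\beta$. The point $(1,0)$ shows that $\nu=N(\gamma)\neq1$.
The $(\s+1)$-th powers in $L^*$ are the $(q+1)$-th powers, that is, the $z$ with $z^{1+\s^2}\in K^*$.
Write $\alpha_i=\alpha^{\s^i}$ and $\beta_i=\beta^{\s^i}$. For $c\in K^*$ consider the curve
$$\Gamma_c:\qquad z_0z_2=z_1z_3=c,\qquad\nu\prod(z_i+\alpha_i)=\prod(z_i+\beta_i)$$
in $(\PP^1)^4$. We view $(\PP^1)^4$ as the Weil restriction of $\PP^1$ from $L$ to $K$, whose rational points are the
$(z,z^\s,z^{\s^2},z^{\s^3})$. Then $\Gamma_c$ is defined over $K$, and it has no rational point by Lemma \ref{crit}(b).

Eliminating $z_2,z_3$ turns $\Gamma_c$ into the curve $\psi_0(z_0)=1/(\nu\psi_1(z_1))$ of bidegree $(2,2)$, where
$$\psi_i(z)=\frac{(z+\alpha_i)(c+\alpha_{i+2}z)}{(z+\beta_i)(c+\beta_{i+2}z)}.$$
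It has arithmetic genus $1$ and no rational point, so it is not geometrically integral.
If $c\neq\alpha_0\beta_2$, then $\psi_0$ and $\psi_1$ have degree $2$, so the curve contains no line of a ruling.
It then has a component of bidegree $(1,1)$. This means that $\psi_0$ and $1/(\nu\psi_1)$ differ by a fractional linear substitution in $z$.
Hence the discriminants of the quadratic equations $\psi_0(z)=Y$ and $1/(\nu\psi_1(z))=Y$ are proportional as polynomials in $Y$.
As polynomials in $c$ they are quadratic, with leading coefficients $(1-Y)^2$ and $(1-\nu Y)^2$.
These are linearly independent, so proportionality holds for at most four values of $c$. Thus $q-1\leq5$, a contradiction.
\end{proof}

\begin{Proposition}\label{three}
Let $n=3$, and let $a,b\in F$ be linearly independent over $L$. Then {\rm(\ref{odd})} holds if and only if
$b=lwa$ with $l\in L$ and $w\in E\setminus K$ satisfying {\rm(\ref{III})}.
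\end{Proposition}
\begin{proof}
Let $e_0,e_1,e_2$ be the linear forms used in Proposition \ref{shape}. A subscript $i$ on $a,b,g,h,l$ denotes the image under $\s^i$.
Condition (\ref{odd}) says that the ternary cubic form
$$\Theta=\im\prod_{i=0}^2(a_ie_i-b_ie_{i+1})$$
over $K$ has no nontrivial zero. Here $\im$ acts on the coefficients.

Assume this. A plane cubic without rational points is a union of three conjugate lines.
So $\Theta$ is the product of the conjugates of a linear form $\ell$ over $L$.
As $e_0^3$ does not occur in $\Theta$, one of the $e_i$ does not occur in $\ell$.
Passing to a conjugate, we may write $\ell=ge_0-he_1$. Comparing the terms of degree $2$ and of degree $0$ in $e_2$ gives
$$\im(b_1a_2(ae_0-be_1))=h_1g_2\ell,\qquad\im(a_1b_2(ae_0-be_1))=g_1h_2\ell.$$
The $L$-linear map $\xi\mapsto\im(\xi(ae_0-be_1))$ is injective on $F$.
Hence $gh\neq0$ and $b_1a_2/(a_1b_2)=h_1g_2/(g_1h_2)$. Put $l=h/g$ and $w=b/(la)$.
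Then $w$ is fixed by $\s$, so $w\in E\setminus K$. Moreover
\begin{equation}\label{theta}
\Theta=c\prod(e_i-l_ie_{i+1})\quad\mbox{for some }c\in K^*,\quad\mbox{and}\quad N(l)\neq1.
\end{equation}
Conversely, (\ref{theta}) implies that $\Theta$ has no nontrivial zero.

It remains to show that for $b=lwa$ conditions (\ref{theta}) and (\ref{III}) are equivalent.
Put $\nu=N(l)$ and $c_j=\im(N(a)w^j)\in K$. We have
$$\prod(e_i-wl_ie_{i+1})=(1-\nu w^3)e_0e_1e_2-wP_1+w^2P_2,$$
where $e_0e_1e_2,P_1,P_2$ are linearly independent forms over $K$ which do not involve $w$.
So the identity in (\ref{theta}) means
$$c_1=c_2=c,\qquad c_0-\nu c_3=c(1-\nu).$$
The equation $c_1=c_2$ says $N(a)w(1-w)\in K$. The common value $c$ is nonzero, since $w\notin K$.
The minimal polynomial of $w$ then gives $c_0=c(w+\ov w-1)/(w\ov w)$ and $c_3=c(w+\ov w-w\ov w)$. Therefore
$$c_0-\nu c_3-c(1-\nu)=c(1-w)(1-\ov w)\big(\nu-1/(w\ov w)\big).$$
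This vanishes exactly when $\nu=1/(w\ov w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The three types are legitimate by Lemma \ref{crit} and Proposition \ref{three}.
A legitimate pair which is not of type I is independent, and we saw that this forces $q\geq3$.
The case $n\geq6$ is Corollary \ref{large}. The case $n=5$, $k=1$ follows from Proposition \ref{weil}.
For $q\geq4(n-1)^2$ use Proposition \ref{fourfive} if $n=4,5$, and Propositions \ref{shape} and \ref{three} if $n=3$.
The last assertion follows from Lemma \ref{normal}.
\end{proof}

\section{The semifields $D_q(w)$}\label{secD}

We prove Theorem \ref{census}. Let $n=3$ and $a,b\in F^*$, and consider a presemifield (\ref{prod}) on $F$
given by $x\mapsto ax^\s$, $x\mapsto bx^\s$ and $\langle x,y\rangle=\im(\ov xy)$.
This includes type I with $\alpha\beta\neq0$. Indeed, $K[\NN(M)]\cong E$ then commutes with $x\mapsto Mx^\s$
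and makes $L^2$ a line over $F$. In that case $b=la$ with $l\in L$, $N(l)\neq1$ and $N(a)\notin K$.

\subsection{Isotopies}

Up to scaling the coordinates of the product, the substitution $x\mapsto\mu x$ with $\mu\in L^*$ replaces $(a,b)$ by $(a,\mu^{1-\s}b)$.
Likewise $(x,y)\mapsto(\eta x,\eta y)$ with $\eta\in F^*$ multiplies $a$ and $b$ by $\eta^{\s-1}$.
Scaling the first coordinate multiplies both by an element of $L^*$.
These operations connect all solutions $(a,l)$ of (\ref{III}) for a given $w$. So $D_q(w)$ is well defined up to isotopy.

Pair the product with $(v,z)\in L^2$ by the trace form. The result is $\im\Tr(\ov x\,R_{z,v}(y))$, where
$$R_{z,v}(y)=zy+vby^\s+(v\ov a\,y)^{\s^2}.$$
Let $\CC$ be the set of these $E$-linear maps. It contains $L$ as the subspace $v=0$, and its nonzero members are invertible.
Isotopisms between two such presemifields correspond bijectively to pairs $(P,P')$ of additive bijections of $F$ with $P\CC P'=\CC'$.

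By Schur's lemma the centralizer of $\CC$ is a field, and it contains $E$. For an isotopism, $X=PP'$ lies in $\CC'$, and
$P\CC P^{-1}=\CC'X^{-1}$ generates the same ring as $\CC'$. So $P$ conjugates one centralizer onto the other, and it normalizes $E$.
Thus $R\mapsto PRP'$ is $K$-semilinear and preserves the determinant over $E$ up to a constant factor and a field automorphism.
It therefore preserves the {\bf pencil} of cubic forms $\Tr_{E\vert K}(\kappa\det R)$, $\kappa\in E$, on the $K$-space $\CC$.

Expanding the Dickson matrix gives
$$\det R_{z,v}=N(z)+(N(b)+N(\ov a))N(v)-\Tr(b\ov a\,z^{\s^2}v^2).$$
Put $\delta=la\ov a\in L^*$ and $H=\Tr(\delta z^{\s^2}v^2)$. In type I we have $b\ov a=\delta$ and $N(b)+N(\ov a)\notin K$,
so the pencil is spanned by $N(v)$ and $N(z)-H$. In type III we have $b\ov a=w\delta$, and (\ref{III}) gives
\begin{equation}\label{norms}
N(\ov a)=cw(1-w),\qquad N(b)=cw^2(1-\ov w)
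\end{equation}
for some $c\in K^*$. Hence $\det R_{z,v}=N(z)+w(c(1-w\ov w)N(v)-H)$,
and the pencil is spanned by $N(z)$ and $c(1-w\ov w)N(v)-H$.

Call a $3$-dimensional $K$-subspace of $\CC$ {\bf special} if it lies in the singular locus of a nonzero member of the pencil.

\begin{Lemma}\label{special}
In type {\rm I} the only special subspace is $v=0$. In type {\rm III} there are exactly two: $z=0$, which belongs to a
geometrically reducible member, and $v=0$, which belongs to a geometrically irreducible one.
\end{Lemma}
\begin{proof}
Let $z_i,v_i,\delta_i$ be the conjugates of $z^{\s^2},v,\delta$. A member has the form
$\alpha z_0z_1z_2+\beta v_0v_1v_2-\gamma\sum\delta_iz_iv_i^2$.
On a special subspace, $\alpha z_{i+1}z_{i+2}=\gamma\delta_iv_i^2$ for all $i$.
If $\alpha\gamma\neq0$, unique factorization makes all six coordinates proportional on it, which is impossible.
If $\alpha=0\neq\gamma$, the singular locus is exactly $v=0$. It has codimension $3$, so the member is irreducible.
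This case occurs only in type III. If $\gamma=0$, the member is a multiple of $N(v)$ in type I and of $N(z)$ in type III.
Its rational singular points are given by $v=0$ and $z=0$, respectively.
\end{proof}

In particular types I and III are not isotopic. Now let $(P,P')$ be an isotopism from $D_q(w)$ to $D_q(w')$, the latter with
parameters $a',b'$. By Lemma \ref{special}, $PLP'=L$. So $g=PP'$ lies in $L^*$, and $P$ normalizes $L$ and hence $F=LE$.
It follows that $P=\xi\psi$ and $P'=\psi^{-1}\eta$, where $\psi\in\mathrm{Aut}(F)$, $\xi,\eta\in F^*$ and $\xi\eta=g$.
Comparing the coefficients of $y^\s$ and $y^{\s^2}$ shows that such a pair is an isotopism if and only if
\begin{equation}\label{iso}
g\eta^{\s-1}b^\psi=hb',\qquad g^\s\eta^{1-\s}\,\ov a^{\,\psi}=h\,\ov{a'}\qquad\mbox{for some }h\in L^*.
\end{equation}
Hence $\psi$ maps $J=N(b/\ov a)$ to $N(b'/\ov{a'})$. By (\ref{norms}), $J=(w-w\ov w)/(1-w)$ and $J\ov J=w\ov w$.
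Since $w\ov w\neq1$, the value $J$ determines $w$. Thus $w'=w^\psi$.
Conversely, conjugation by $\psi$ takes $D_q(w)$ to $D_q(w^\psi)$. This proves part 1.

The automorphisms $\psi$ that occur in autotopisms are therefore exactly the $3j$ automorphisms of $F$ fixing $w$.
For $\psi=1$, condition (\ref{iso}) says $\eta^{\s-1}\in L$ and $g^{\s-1}=\eta^{2(\s-1)}$.
The first means $\eta\in L^*E^*$, which leaves $(q^3-1)(q+1)$ choices. The second then has $q-1$ solutions $g\in L^*$.
This proves part 2.

\subsection{The nuclei and non-commutativity}

The multiplicative groups of the left and right nuclei correspond to the autotopisms with $P'=1$ and with $P=1$.
In both cases (\ref{iso}) reduces to $g\in K^*$. As the product is $K$-bilinear, the center also has order $q$.
The middle nucleus is isomorphic to the centralizer of $\CC$, so its order is $q^2$ or $q^6$.
The latter would make the semifield a field. This proves part 3.

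Taking the opposite interchanges $a$ and $b$. By (\ref{norms}), the opposite of $D_q(w)$ is $D_q(1/w)$.
The other nontrivial Knuth operations move the nucleus of order $q^2$ out of the middle position.
A commutative semifield has left and right nuclei of equal order. A presemifield of type I with $\alpha\beta\neq0$ has $E$ in its middle nucleus.
The generalized twisted fields are closed under the Knuth operations. For these three classes it is therefore enough to exclude isotopy.

An isotopism with a commutative semifield would give a $K$-linear isotopism from $D_q(w)$ to its opposite.
Then $\psi$ would fix $K$, so $1/w\in\{w,\ov w\}$. This is false.

A generalized twisted field with the nuclei of part 3 has multiplication $xy-\kappa x^{\theta}y^{\theta^{-1}}$,
where $\theta$ generates $\mathrm{Gal}(F\vert K)$ \cite{Al}. Its autotopisms $(\mu,\mu^\theta,\mu^{1+\theta})$, $\mu\in F^*$, act irreducibly on the
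space of products. Those of $D_q(w)$ do not, by Lemma \ref{special}.

Type I with $\alpha\beta\neq0$ is excluded by Lemma \ref{special}, and for $\alpha\beta=0$ one nucleus contains $L$.
Finally, suppose that $B(2,m,s,l,t)$ is Knuth equivalent to $D_q(w)$. Then $l\neq0$, and its center has order $2^{\gcd(m,s)}$ by \cite{BBK}.
So its automorphism is $\s$ or $\s^{-1}$. In the second case apply $\s$ to the first coordinate, as in (\ref{flip}).
In both cases we obtain type I for $\s$, a contradiction. This completes the proof of Theorem \ref{census}.

\section{Conclusion}

For $\s$ of order at least $3$, and outside finitely many fields, the homogeneity (\ref{hom}) leaves room for exactly
three families: the one built from a projective polynomial without roots, generalized Dickson semifields, and the $D_q(w)$.

We have not decided whether the hypothesis in Theorem \ref{main} can be dropped altogether. The open cases have $q\geq3$ and
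are $n=3$ with $q\leq13$, $n=4$ with $q\leq32$, and $n=5$ with $k=2$ and $q\leq61$.
In characteristic $2$, taking $s<m/2$, they are the ten pairs
$$(m,s)=(6,2),(9,3),(8,2),(12,3),(16,4),(20,5),(10,4),(15,6),(20,8),(25,10).$$
Automorphisms of order at most $2$ are not treated here. We have compared the $D_q(w)$ only with the
families named in Theorem \ref{census}.

\end{document}
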